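\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{fct}[lem]{Fact}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_3}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\langle #1\rangle}

\begin{document}
\title{Poisson return times at arbitrarily low superlinear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly the number of words can grow in a process with the exponential limit law for return and hitting times along the full sequence of cylinders. This law forces superlinear complexity. Conversely, below every superlinear function there is a strictly ergodic binary subshift in which the visits to long cylinders are asymptotically Poisson, uniformly over all cylinders. The subshift can be chosen of rank one and mixing of all orders, or Toeplitz and isomorphic to the dyadic odometer. Its isomorphism class cannot be arbitrary: a typical automorphism is disjoint from all ergodic finite-valued processes with the exponential limit law.
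\end{abstract}
\maketitle

\section{Introduction}

For processes with strong mixing properties, the rescaled return and hitting times to the cylinders around almost every point converge to the exponential law, see for instance \cite{Pi,GS,Ab}. Such processes have positive entropy. The classical systems of low complexity behave differently. Durand and Maass \cite{DM} found piecewise linear limit laws for substitution, Sturmian and linearly recurrent subshifts, and they asked which laws occur for Toeplitz systems of polynomial complexity. In rank-one systems every admissible law, including the exponential one, can be obtained along a suitable subsequence of cylinders \cite{CK05,CK06}.

Convergence along the full sequence is harder to arrange, because no length can be skipped. A zero-entropy process with the exponential law along the full sequence was sketched by Downarowicz and Lacroix in the first version of \cite{DL}. Following an idea of Downarowicz, Grzegorek and Kupsa \cite{GK} constructed a weakly mixing zero-entropy process on three symbols with this law at almost every point. Their theorem is our starting point. It leaves open how deterministic such a process can be, and which systems carry one.

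We answer the first question in terms of the number $p(n)$ of words of length $n$. The exponential law implies $p(n)/n\to\infty$, and it implies no better lower bound. Our examples also have stronger properties than the process in \cite{GK}. They are binary and strictly ergodic. The whole process of visits converges to the Poisson process, and it does so at every point, uniformly. One example is mixing of all orders. The other is a Toeplitz subshift with discrete spectrum, so the exponential law does occur in the class considered by Durand and Maass. For mixing alone, the same threshold for $p(n)$ was found by Creutz \cite{Cr}.

As for the second question, one might hope that every aperiodic ergodic system of finite entropy has a finite generator with the exponential law. This is false. It is known that for a typical partition of such a system the distribution functions of the hitting times tend to zero along a subsequence \cite{DLL}. We show that in a typical system this happens for every non-trivial finite partition, and even for every ergodic finite-valued process which is not disjoint from the system. Related earlier results are Shields' example of very long waiting times \cite{Sh} and del Junco's theorem that a typical automorphism is disjoint from one given automorphism \cite{dJ}. We do not characterize the systems which have a generator with the exponential law.

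The construction uses several known ideas. Exponential laws arise when evenly distributed occurrences are thinned out by a rare label, as in \cite{DL,GK}. Our labels are subset sums of random vectors, whose Poisson behavior was discovered by Erd\H os and Hall \cite{EH}. Mixing comes from Ornstein's random spacers \cite{Or}, and positions are recognized by means of the paperfolding sequence. The main difficulty is to control all words, including the rarest ones, with a number of labels that grows arbitrarily slowly.

Section \ref{s:pre} contains the statements. The processes are defined in Section \ref{s:def}. In Section \ref{s:lang} we count their words and describe their cylinders, and in Section \ref{s:poi} we prove the Poisson law. The two negative results are proved in Section \ref{s:obs}. The proof of mixing is in the appendix.

\section{Preliminaries and the main theorems}\label{s:pre}

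A \emph{finite-valued process} is a system $(A^\ZZ,\mu,T)$, where $A$ is finite, $T$ is the left shift and $\mu$ is an invariant probability measure. We write $x\cut n=x_0\dots x_{n-1}$ and $[u]=\{x: x\cut{|u|}=u\}$. The \emph{language} $\mathcal L$ consists of the words $u$ with $\mu[u]>0$, and the \emph{complexity} $p(n)$ is the number of its words of length $n$. A subshift is \emph{strictly ergodic} if it is minimal and has only one invariant probability measure. We regard it as a process; then $\mathcal L$ contains all words of the subshift.

Let $U$ be a set of positive measure in a probability preserving system, and let $\tau_U(x)=\min\{k\ge1:T^kx\in U\}$. The \emph{process of visits} to $U$ is the random set
$$\{k\mu(U):\ k\ge1,\ T^kx\in U\}\subseteq[0,\infty),$$
where $x$ has law $\mu$. Sets $U_n$ form a \emph{Poisson sequence} if $\mu(U_n)\to0$ and their processes of visits converge in distribution to the Poisson process of intensity $1$. A finite-valued process is \emph{uniformly Poisson} if $([u_n])$ is a Poisson sequence whenever $u_n\in\mathcal L$ and $|u_n|\to\infty$. For $u\in\mathcal L$, the distribution functions of the rescaled hitting and return times are
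$$F_u(t)=\mu\big(\mu[u]\,\tau_{[u]}\le t\big),\qquad \tilde F_u(t)=\mu\big(\mu[u]\,\tau_{[u]}\le t\ \big|\ [u]\big).$$

Apart from textbook facts, we use three known results.
\begin{itemize}
\item If $\mu(U_n)\to0$ and, for every finite union $I\subseteq[0,\infty)$ of bounded intervals, the probability that the process of visits to $U_n$ misses $I$ tends to $e^{-|I|}$, then $(U_n)$ is a Poisson sequence. This is Kallenberg's criterion \cite[Theorem 4.7]{Ka}; its condition on expectations holds by stationarity.
\item In an aperiodic ergodic process, if $\mu[u_n]\to0$, then $F_{u_n}$ converges to $1-e^{-t}$ if and only if $\tilde F_{u_n}$ does \cite{HLV}.
\item A mixing system of rank one is mixing of all orders \cite{Kal,Ry}. Here rank one means that there is a sequence of Rokhlin towers such that every measurable set is approximated, as well as we wish, by unions of levels of these towers.
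\end{itemize}

Our main result is the following.

\begin{thm}\label{t:main}
Let $f(n)/n\to\infty$. There are strictly ergodic subshifts $X_0,X_1\subseteq\{0,1\}^\ZZ$ which are uniformly Poisson and satisfy $p(n)\le f(n)$ for all large $n$. The subshift $X_0$ is Toeplitz and measure-theoretically isomorphic to the dyadic odometer. The subshift $X_1$ has rank one and is mixing of all orders.
\end{thm}

In particular, both processes have entropy zero and satisfy
$$\lim_{n\to\infty}\ \max_{u\in\mathcal L,\,|u|=n}\ \sup_{t\ge0}\Big(|F_u(t)-(1-e^{-t})|+|\tilde F_u(t)-(1-e^{-t})|\Big)=0 .$$
The condition on $f$ is optimal, even for a much weaker conclusion.

\begin{thm}\label{t:lower}
Suppose that in an ergodic finite-valued process $F_{x\cut n}(t)\to1-e^{-t}$ for all $t\ge0$ and all $x$ in a set of positive measure. Then $p(n)/n\to\infty$.
\end{thm}

Let $\mathrm{Aut}$ be the group of automorphisms of a non-atomic standard probability space $(\Omega,P)$, with the weak topology. Two systems are \emph{disjoint} if the product measure is their only joining.

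\begin{thm}\label{t:typical}
For every $S$ in a residual subset of $\mathrm{Aut}$ there is a sequence $k_N\to\infty$ with the following property. Every ergodic finite-valued process which is not disjoint from $S$ satisfies
$$\lim_{N\to\infty}\int F_{x\cut{k_N}}(t)\,d\mu(x)=0,\qquad t\ge0 .$$
\end{thm}

Thus no non-trivial finite partition for $S$, and no finite generator of an ergodic extension of $S$, has the exponential law along the full sequence on a set of positive measure.

In the construction, $\ZZ_2$ is the group of dyadic integers $z=\sum_{l\ge0}e_l(z)2^l$, $e_l(z)\in\{0,1\}$, with Haar measure $\nu$. The odometer is the map $z\mapsto z+1$. For $z\ne0$, the \emph{valuation} $v(z)$ is the least $l$ with $e_l(z)=1$. We put $Z=\ZZ_2\setminus\ZZ$. The field with three elements is $\FF$, and $\NN=\{1,2,\dots\}$. The restriction of $g\in\FF^\NN$ to a set $H$ of coordinates is denoted by $g_H$. Intervals of indices are intervals of integers.

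\section{Definition of the processes}\label{s:def}

Both processes are codings of towers over the odometer. We first choose two kinds of auxiliary objects at random.

\subsection{Random offsets and random strings}

\begin{lem}\label{l:sigma}
There is $d_*\ge10$ such that for all $d\ge d_*$, with $B=2^d$, there is a surjection $\sigma:\ZZ/B\ZZ\to[0,d]$ satisfying
$$\Big|\#\{b\in I:\sigma(b)=i,\ \sigma(b+k)=i'\}-\frac{\#I}{(d+1)^2}\Big|\le B^{2/3}$$
for all intervals $I\subseteq[0,B)$, all $k\not\equiv0\pmod B$ and all $i,i'\in[0,d]$.
\end{lem}

\begin{proof}
Choose the values of $\sigma$ independently and uniformly. The count has mean $\#I/(d+1)^2$, and changing one value changes it by at most $2$. By the bounded differences inequality, each of the at most $B^3(d+1)^2$ conditions fails with probability at most $2\exp(-B^{1/3}/2)$. For large $d$ they can all be met, and they imply surjectivity.
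\end{proof}

The next lemma is a version, for arbitrary sets $E$, of the moment computation behind the theorem of Erd\H os and Hall \cite{EH}. For vectors $\gamma_0,\dots,\gamma_{m-1}$ and $0\le b<2^m$, put $\gamma(b)=\sum_le_l(b)\gamma_l$. We write $(N)_q=N(N-1)\cdots(N-q+1)$.

\begin{lem}\label{l:EH}
Let $\Lambda=2^m3^{-K}\ge1$, and let $\gamma_0,\dots,\gamma_{m-1}$ be independent and uniform in $\FF^K$. For $E\subseteq[0,2^m)$ and $q\ge1$ put
$$M_q(E)=3^{-K}\sum_{g\in\FF^K}\big(\#\{b\in E:\gamma(b)=g\}\big)_q .$$
Then $\EE\big(M_q(E)-(3^{-K}\#E)^q\big)^2=O_q\big(\Lambda^{2q}(3/4)^m\big)$.
\end{lem}

\begin{proof}
Let $k\in\{1,2\}$, and let $g_1,\dots,g_k$ be further independent uniform vectors. Consider $k$ lists, each of $q$ distinct elements of $E$. Then $\EE M_q(E)^k$ is the sum, over all such systems of lists, of the probability that $\gamma(b)=g_a$ for every $a$ and every $b$ in the $a$-th list.

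To $b$ in the $a$-th list we attach the vector in $\FF^{k+m}$ formed by the $a$-th unit vector of $\FF^k$ followed by the digits of $b$. These $kq$ vectors are distinct. If their rank is $w$, the probability above is $3^{-Kw}$.

Let $w<kq$. There are $O_q(1)$ ways to choose the indices of a basis and the coefficients expressing the other vectors. Take a vector outside the basis. By the first $k$ coordinates, its coefficients sum to $1$. It differs from the basis vectors, so at least two coefficients are non-zero. Fix a digit position, and fix the digits of the remaining $w-2$ basis vectors there. The four choices of the two free digits give all three values of the linear combination, and the value $2$ is not a digit. Hence there are $O_q((3/4)^m2^{mw})$ systems of rank $w$. They contribute $O_q((3/4)^m\Lambda^w)$.

The number of systems of rank $kq$ is $(\#E)^{kq}-O_q(2^{m(kq-1)})$. Therefore
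$$\EE M_q(E)^k=(3^{-K}\#E)^{kq}+O_q\big(\Lambda^{kq}(3/4)^m\big),\qquad k=1,2.$$
Since $3^{-K}\#E\le\Lambda$, the lemma follows.
\end{proof}

For $s\ge1$ put $d_s=d_*+\lfloor\log_2\log_2(s+1)\rfloor$. We choose $2s$ \emph{strings of stage $s$}, denoted by $W_{s,1},\dots,W_{s,2s}$. Each string is a sequence of $sd_s$ vectors from $\FF^\NN$. In these vectors the coordinates $i<s/2$ are \emph{dead}: they are set to zero. The other coordinates are \emph{alive}. All alive entries in all strings are independent and uniform.

For large $s$ we define the sets of coordinates
$$G_s=[s/2,s],\qquad H_s=[(s+3)/2,s-1],\qquad H'_s=[s/2,s+2]\setminus H_s,$$
and the numbers
$$K_s=\#H_s,\qquad D_s=5d_{s+3},\qquad m_s=\lceil K_s\log_23\rceil+2D_s .$$
When $s$ is clear, we write $H,H',K,D,m$. For large $s$,
\begin{equation}\label{e:sizes}
\#H'\le5,\quad s/2\le m\le s,\quad 2^{2D}\le2^m3^{-K}\le2^{2D+1},\quad 2^D=O((\log s)^5),
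\end{equation}
and $D\to\infty$ as $s\to\infty$.

An \emph{$s$-window} is a sequence $\gamma_0,\dots,\gamma_{m-1}$ of consecutive terms of a concatenation $W_{s',i}W_{s'',i'}$ with $s\le s'\le s''\le s+2$. There are $O(s^4)$ such windows. A window is not longer than a string, so its terms are independent, even if the two strings coincide. The coordinates in $H$ are alive throughout the window. A set $E\subseteq[0,2^m)$ is \emph{simple} for the window if the relation $b\in E$ depends only on
$$b\bmod2^D,\qquad\lfloor b/2^{m-3D}\rfloor,\qquad\gamma(b)_{H'} .$$

\begin{lem}\label{l:strings}
The strings can be chosen so that \textup{(a)} and \textup{(b)} hold for all large $s$, and \textup{(c)} holds.
\begin{itemize}
\item[(a)] The sums of the $2s$ strings of stage $s$, restricted to $G_s$, span $\FF^{G_s}$.
\item[(b)] Take an $s$-window and $\xi\in\FF^{H'}$ whose support contains a coordinate alive in $\gamma_{m-3D}$. Then $\xi\cdot\gamma_l\ne0$ for at least $m/3$ indices $l\in[D,m-3D)$.
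\item[(c)] Compute $M_q(E)$ from the vectors $(\gamma_l)_H$. For every $q$,
$$M_q(E)-(3^{-K}\#E)^q\longrightarrow0\qquad(s\to\infty),$$
uniformly over all $s$-windows and their simple sets $E$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (a) fails with probability at most $3^s3^{-2s}$. In (b), the values $\xi\cdot\gamma_l$, $l<m-3D$, are independent and uniform. By Hoeffding's inequality, each of the $O(s^4)$ conditions fails with probability exponentially small in $s$.

For (c), fix a window and condition on its coordinates in $H'$. This determines the simple sets, and there are at most $2^{3^52^{4D}}=e^{o(s)}$ of them. By Lemma \ref{l:EH} and \eqref{e:sizes}, the probability that the difference exceeds $1/s$ in absolute value, for some window and some simple set, is $O_q(e^{o(s)}(3/4)^{s/2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

From now on the strings are fixed.

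\subsection{Labels on the odometer}

We define vectors $c_0,c_1,\ldots\in\FF^\NN$ by concatenating strings of stage $1$, then strings of stage $2$, and so on. Stage $s$ occupies the indices $[a_s,a_{s+1})$, where $a_1=0$, and $s(l)$ denotes the stage containing $l$. Put
$$J_V=c_V-\sum_{l<V}c_l,\qquad C_s=600\cdot4^{d_{s+1}}9^s .$$
Stage $s$ has three parts.
\begin{enumerate}
\item It begins with $W_{s,1}$.
\item For each $g\in\FF^{G_s}$ in turn, we append some strings of stage $s$ and then a copy of $W_{s,1}$, so that the first index $V$ of this copy satisfies $(J_V)_{G_s}=g$. This is possible by Lemma \ref{l:strings}(a). For the finitely many small $s$, we omit this part.
\item It ends with at least $s^2$ repetitions of $W_{s,1}\dots W_{s,2s}$. We take so many repetitions that
\begin{equation}\label{e:slow}
f(n)\ge C_{s+1}n\qquad\text{for all }n\ge2^{a_{s+1}} .
\end{equation}
\end{enumerate}

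The \emph{label} of $z\in\ZZ_2$ is
$$\Psi(z)=\sum_{l\ge0}e_l(z)c_l\in\FF^\NN .$$
Each coordinate is eventually dead, so it depends on finitely many digits.

\begin{lem}\label{l:equi}
Let $c_*=6^{-243}$. Uniformly in $V\le a_{s+3}$, $g\in\FF^H$ and $g'\in\FF^{H'}$, as $s\to\infty$,
\begin{multline*}
\nu\{y:\Psi(2^Vy)_H=g,\ \Psi(2^Vy)_{H'}=g'\}\\
=(1+o(1))\,3^{-K}\,\nu\{y:\Psi(2^Vy)_{H'}=g'\}.
\end{multline*}
The set on the right is either empty or of measure at least $c_*$.
\end{lem}

\begin{proof}
Group the indices $l\ge V$ with $(c_l)_{H'}\ne0$ according to this vector. There are at most $3^5$ groups, all finite. The value $\Psi(2^Vy)_{H'}$ is determined by the numbers of digits $1$ in the groups, taken modulo $3$. These residues are independent, and each possible residue has probability at least $1/6$. This proves the last assertion.

Expand the left-hand side in the characters $\xi$ of $\FF^{H\cup H'}$. With $\omega=e^{2\pi i/3}$, the Fourier coefficient at $\xi$ is $\prod_{l\ge V}(1+\omega^{\xi\cdot c_l})/2$. The characters with $\xi_H=0$ give the main term. Suppose $\xi_H\ne0$. We have $H\subseteq G_{s+3}$, and the coordinates of $H'$ outside $G_{s+3}$ are dead in stage $s+3$. By Lemma \ref{l:strings}(a), some string of that stage contains a vector not orthogonal to $\xi$. It is repeated at least $s^2$ times, and each occurrence gives a factor of modulus $1/2$. So the error is at most $2^{-s^2}=o(3^{-K})$.
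\end{proof}

\subsection{The letters}

Cut each stage $s$ into intervals of length $d_s$. Denote all these intervals, in order, by $[L_t,L_{t+1})$, $t\ge0$. Every string starts at one of the $L_t$. Put
$$R_t=L_{t+1}-L_t,\qquad B_t=2^{R_t},\qquad Q_t=2^{L_t}.$$
Then $R_t\to\infty$ and $R_t\le R_{t+1}\le R_t+1$. Write $z=\sum_tz_tQ_t$ with $0\le z_t<B_t$. Let $\sigma_t$ be given by Lemma \ref{l:sigma} for $d=R_t$, and define
$$\eta_t(z)=\min\{z_t,\ B_t-1-z_t,\ \sigma_{t+1}(z_{t+1})\}.$$
The \emph{letter} at $z\ne0$ is $\Phi(z)=(\chi(z),\delta(z),\psi(z))$, where
$$\chi(z)=e_{v(z)+1}(z),\qquad\delta(z)=\sum_t\big(\eta_t(z)-\eta_t(z-1)\big),\qquad\psi(z)=\Psi(z)_{s(v(z))}.$$
The component $\chi$ is the paperfolding symbol, and $\psi$ displays one coordinate of the label. The component $\delta$ is needed only for mixing. It builds up the offsets $\sigma_t$ in unit steps, so no long spacers appear.

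In the sum defining $\delta(z)$, only the term with $L_t\le v(z)<L_{t+1}$ can be non-zero. Indeed, for smaller indices both values vanish, and for larger ones they agree. Hence $\delta(z)\in\{-1,0,1\}$, there are at most $18$ letters, and $\int\delta\,d\nu=0$ by dominated convergence.

\begin{fct}\label{f:letters}
\textup{(i)} If $v=v(z)$ is in stage $s$, then $\chi$ and $\delta$ are constant on the residue class of $z$ modulo $2^{v+2d_{s+1}}$. The map $\Phi$ is locally constant on $\ZZ_2\setminus\{0\}$.

\textup{(ii)} For every $t$, each of the six values of $(\chi,\delta)$ is attained with $v(z)=L_t$, by a suitable choice of $z_t$ and $z_{t+1}$.

\textup{(iii)} Let $j\ge3$ and $z,z'\in Z$. If $\chi(z+i)=\chi(z'+i)$ for $0\le i<2^j$, then $z\equiv z'\pmod{2^{j+1}}$.
\end{fct}

\begin{proof}
Part (i) follows from the definitions. For (ii), take $\sigma_{t+1}(z_{t+1})=3$ and $z_t=1,3,5,7,B_t-3,B_t-1$.

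For (iii), suppose that $l=v(z'-z)\le j$. If $l\ge1$, choose $i<2^l$ with $v(z+i)=l-1$. Then $\chi(z+i)\ne\chi(z'+i)$. If $l=0$, choose $i<4$ with $v(z+i)=1$. Then $\chi(z+i+4)\ne\chi(z+i)$, while $\chi(z'+i+4)=\chi(z'+i)$ because $z'+i$ is odd. Both cases contradict the assumption.
\end{proof}

\subsection{Towers and binary coding}

Fix $\kappa\in\{0,1\}$, and number the pairs $(\delta,\psi)$ by $i=1,\dots,9$. The \emph{code} of the letter $(\chi,\delta,\psi)$ is the binary word
$$\chi\,0\,111\,0^i\,1\,0^{r-7-i}\,\chi$$
of length $r=32+\kappa\delta$. In a concatenation of codes, $111$ occurs only at the displayed places. Put $r(z)=32+\kappa\delta(z)$ and
$$\hat Z=\{(z,h):z\in Z,\ -r(z)<h\le0\}.$$
Let $T(z,h)=(z,h+1)$ for $h<0$, and $T(z,0)=(z+1,1-r(z+1))$. The product of $\nu$ and the counting measure, divided by $32$, is an ergodic probability measure $\hat\nu$ on $\hat Z$.

Write the code of $\Phi(z)$ along the fiber over $z$, from bottom to top. Reading the symbols along orbits gives a map $\pi:\hat Z\to\{0,1\}^\ZZ$. Let $X_\kappa$ be the closure of its image, and let $\mu=\pi\hat\nu$.

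\begin{lem}\label{l:model}
The subshift $X_\kappa$ is strictly ergodic, and $\pi$ is a measure-theoretic isomorphism. The subshift $X_0$ is Toeplitz and isomorphic to the odometer.
\end{lem}

\begin{proof}
The sequence $\pi(z,h)$ determines $h$ and all the letters $\Phi(z+i)$. By Fact \ref{f:letters}(iii), $\pi$ is injective.

The function $r$, and for fixed $u$ and $h$ the indicator of $\{z:\pi(z,h)\in[u]\}$, extend to bounded functions on $\ZZ_2$ which are locally constant outside a finite set. The ergodic averages of such a function converge uniformly, because it lies between two continuous functions with arbitrarily close integrals. Such an indicator has positive integral unless it vanishes on $Z$. So every word of $X_\kappa$ has a positive frequency, attained uniformly on the image of $\pi$ and hence on its closure. This is strict ergodicity.

Let $\kappa=0$. By Fact \ref{f:letters}(i), every symbol of $\pi(z,h)$ is repeated periodically, so this is a Toeplitz sequence. The map $(z,h)\mapsto32z+h$ is an isomorphism with the odometer.
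\end{proof}

\begin{pro}\label{p:mix}
The system $(X_1,\mu,T)$ has rank one and is mixing.
\end{pro}

The proof is given in the appendix.

\section{Language analysis}\label{s:lang}

In this section $n$ is large, $2^j\le n<2^{j+1}$ and $s=s(j)$. Thus $s\to\infty$ with $n$.

Among $z,z+1,\dots,z+n-1$, where $z\in Z$, exactly one element has the largest valuation. We call it the \emph{anchor} and denote it by $\zeta=z+\rho$. We have $v(\zeta)\ge j$, and $\rho$ is determined by $z\bmod2^{j+1}$. Every other element has the form $\zeta+i$ with $v(\zeta+i)=v(i)\le j$. Moreover $|i|<2^{v(\zeta)}$, since $\zeta\pm2^{v(\zeta)}$ have larger valuation than $\zeta$. Comparing digits, we get
\begin{equation}\label{e:labels}
\begin{aligned}
\Psi(\zeta+i)&=\Psi(\zeta)+\Psi(i)&&(i>0),\\
\Psi(\zeta+i)&=\Psi(\zeta-1)-\Psi(-1-i)&&(i<0),\\
\Psi(\zeta-1)&=\Psi(\zeta)-J_{v(\zeta)} .
\end{aligned}
\end{equation}
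Together with Fact \ref{f:letters}(i), this gives the following.

\begin{fct}\label{f:word}
The word $\Phi(z)\dots\Phi(z+n-1)$ is determined by $z\bmod2^{j+2d_{s+1}}$, the letter $\Phi(\zeta)$, and the first $s$ coordinates of $\Psi(\zeta)$ and of $\Psi(\zeta-1)$.
\end{fct}

\begin{lem}\label{l:compl}
The complexity of $X_\kappa$ satisfies $p(n)\le f(n)$ for all large $n$.
\end{lem}

\begin{proof}
A binary word of length $n$ is determined by a word of $n$ letters and by one of at most $33$ starting positions in the first code. By Fact \ref{f:word},
$$p(n)\le33\cdot2^{j+2d_{s+1}}\cdot18\cdot9^s\le C_sn .$$
Since $n\ge2^{a_s}$, we can apply \eqref{e:slow}.
\end{proof}

A binary word may begin and end inside a code. We therefore define an \emph{$n$-pattern} to be a non-empty set
$$U=\{z\in Z:\Phi(z+i)\in\mathcal A_i\text{ for }0\le i<n\},$$
where the $\mathcal A_i$ are sets of letters, $\chi$ is constant on each of them, and $\#\mathcal A_i=1$ for $0<i<n-1$. By Fact \ref{f:letters}(iii), the position $\rho$ of the anchor is the same for all $z\in U$.

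The valuation of the anchor can be arbitrarily large. The next lemma shows that it is small for at least one point of $U$.

\begin{lem}\label{l:cover}
Every $n$-pattern contains a point whose anchor has valuation less than $a_{s+2}$.
\end{lem}

\begin{proof}
Suppose that $z\in U$ has anchor $\zeta$ with $V=v(\zeta)\ge a_{s+2}$. The second part of stage $s+1$ provides an index $V'=L_t$ such that $J_{V'}$ and $J_V$ agree on $G_{s+1}$. The coordinates $i<(s+1)/2$ are dead from $a_{s+1}$ on, so $J_{V'}$ and $J_V$ agree there too.

We construct $\zeta'$ with $v(\zeta')=V'$. By Fact \ref{f:letters}(ii), we can choose $\zeta'_t$ and $\zeta'_{t+1}$ so that $(\chi,\delta)(\zeta')=(\chi,\delta)(\zeta)$. This uses only digits inside the string starting at $V'$. Choose the other digits above $V'$, except those in the third part of stage $s+1$, in any way that ensures $\zeta'\in Z$. By Lemma \ref{l:strings}(a), the digits in the third part can be used to give $\Psi(\zeta')$ any value on $G_{s+1}$. We arrange that
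$$\Psi(\zeta')_{s+1}=\psi(\zeta),\qquad\Psi(\zeta')_i=\Psi(\zeta)_i\quad\text{for }(s+1)/2\le i\le s .$$
For $i<(s+1)/2$ both labels vanish.

Now $\Phi(\zeta')=\Phi(\zeta)$, and by \eqref{e:labels} the first $s$ coordinates of $\Psi(\zeta'-1)$ and $\Psi(\zeta-1)$ agree. Because of the first part of stage $s+1$, we have $V>V'>j+2d_{s+1}$. By Fact \ref{f:word}, the points $\zeta'-\rho$ and $z$ have the same word. So $\zeta'-\rho\in U$, and its anchor is $\zeta'$.
\end{proof}

We can now describe a pattern, up to a negligible part, by one condition on the coordinates in $H$ and a further condition involving little data.

\begin{lem}\label{l:struct}
For every $n$-pattern $U$ there are $V\in[a_s,a_{s+2})$, $g\in\FF^H$ and $\mathcal E\subseteq[0,2^D)\times\FF^{H'}$ such that the sets
$$Y_0=\{y\in Z:(y\bmod2^D,\Psi(2^Vy)_{H'})\in\mathcal E\},\qquad Y=\{y\in Y_0:\Psi(2^Vy)_H=g\}$$
have the following properties. An integer translate of $2^VY$ is contained in $U$. With $\theta=\nu(Y_0)$,
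$$\theta\ge c_*2^{-D},\qquad\nu(Y)=(1+o(1))\,\theta\,3^{-K},\qquad\nu(2^VY)=(1+o(1))\,\nu(U),$$
uniformly over all $n$-patterns as $n\to\infty$.
\end{lem}

\begin{proof}
Let $V$ be the least valuation of the anchor of a point of $U$. By Lemma \ref{l:cover}, $a_s\le j\le V<a_{s+2}$. Write $d=d_{s+3}$, so that $D=5d$ and $V+D<a_{s+3}$.

On one side of the anchor there are at least $2^{j-1}$ positions. Put $\eps=0$ if this holds for the right side, and $\eps=1$ otherwise. Let
$$U'=U+\rho-\eps .$$
Its points have the form $\zeta-\eps$, and they are all congruent to $-\eps$ modulo $2^V$.

For $i\le s-1$ we have $a_i\le j-2$. So the letter at distance $2^{a_i}$ from the anchor, on the chosen side, is prescribed by the pattern. It displays coordinate $i$ of its label. By the first two formulas in \eqref{e:labels}, it determines $\Psi(\zeta-\eps)_i$. Hence $\Psi_H$ is constant on $U'$.

Suppose that $\zeta-\eps\in U'$ and $v(\zeta)<a_{s+3}$. By Facts \ref{f:letters}(i) and \ref{f:word}, and the last formula in \eqref{e:labels}, the set $U'$ contains every $\zeta'-\eps\in Z$ such that
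\begin{equation}\label{e:atom}
\zeta'\equiv\zeta\pmod{2^{v(\zeta)+2d}},\qquad\Psi(\zeta'-\eps)_{H\cup H'}=\Psi(\zeta-\eps)_{H\cup H'} .
\end{equation}
Here only the first $s+2$ coordinates of the labels matter. Those below $s/2$ agree automatically, because they are dead from $a_s$ on.

Let $U''$ be the part of $U'$ where $v(\zeta)<V+3d$. Write the points congruent to $-\eps$ as $b+2^Vy$, with $b\in\{0,2^V-1\}$ fixed. Their labels are $\Psi(b)+\Psi(2^Vy)$. By \eqref{e:atom}, membership in $U''$ depends only on $y\bmod2^D$ and on $\Psi(2^Vy)_{H\cup H'}$. Since $\Psi_H$ is constant on $U''$, we get $U''=b+2^VY$ for a non-empty set $Y$ of the stated form. Lemma \ref{l:equi}, applied at $V+D$ for each residue of $y$, gives the first two estimates.

Apply \eqref{e:atom} to an anchor of valuation exactly $V$, and use Lemma \ref{l:equi} at $V+2d$. This gives
$$\nu(U'')\ge\tfrac12c_*\,2^{-V-2d}3^{-K}.$$
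The set $U'\setminus U''$ lies in one residue class modulo $2^{V+3d}$, and $\Psi_H$ is constant on it. By the same lemma,
$$\nu(U'\setminus U'')\le2\cdot2^{-V-3d}3^{-K}.$$
Since $d\to\infty$, the third estimate follows.
\end{proof}

\section{Poisson limit distribution for the visits}\label{s:poi}

\begin{pro}\label{p:poi}
Every sequence of $n$-patterns with $n\to\infty$ is a Poisson sequence for the odometer.
\end{pro}

\begin{proof}
We use the notation of Lemma \ref{l:struct}. Translating a set does not change the law of its process of visits. Removing a part of relative measure $o(1)$ removes $o(1)$ points in expectation from each bounded interval, and changes the time scale by a factor $1+o(1)$. So we may replace $U$ by $2^VY$. For $0\le b<2^V$, the process of visits of $b+2^Vy$ to $2^VY$ is that of $y$ to $Y$, translated by at most $\nu(Y)\to0$. Hence it suffices to treat the sets $Y$.

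Fix a finite union $I\subseteq[0,\infty)$ of bounded intervals and put $I'=\{k\ge1:k\nu(Y)\in I\}$. We have to show that
\begin{equation}\label{e:void}
\nu\{y:y+k\notin Y\text{ for all }k\in I'\}\longrightarrow e^{-|I|}.
\end{equation}
Since $V\in[a_s,a_{s+2})$, we have $V+m\le a_{s+3}$, and the vectors $\gamma_l=c_{V+l}$, $l<m$, form an $s$-window.

First we show that $Y_0$ is evenly distributed. A \emph{cell} is a set $2^{m-3D}w+[0,2^{m-3D})$. Expand the indicator of $Y_0$ as
$$\sum_{\xi\in\FF^{H'}}\varphi_\xi(y\bmod2^D)\,\omega^{\xi\cdot\Psi(2^Vy)},\qquad|\varphi_\xi|\le1,$$
and average over a cell with $w\in Z$. If all coordinates in the support of $\xi$ are dead in $\gamma_{m-3D}$, they stay dead afterwards. Then the average of the term does not depend on $w$. For every other $\xi$, Lemma \ref{l:strings}(b) bounds the modulus of the average by $2^{-m/3}$. Integrating over $w$, we conclude that the density of $Y_0$ in every such cell is
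\begin{equation}\label{e:density}
\theta+O(2^{-m/3})=(1+o(1))\,\theta .
\end{equation}

Now let $y$ have law $\nu$. Write $y=y'+2^my''$ with $0\le y'<2^m$, and put $\Gamma=\Psi(2^{V+m}y'')$. Then $y'$ is uniform and independent of $\Gamma$. The elements of $I'$ are $O(3^K/\theta)=O(2^{m-D})$. So $y'+I'\subseteq[0,2^m)$ with probability $1-o(1)$. In that case, the number of $k\in I'$ with $y+k\in Y$ is the number of $b\in y'+I'$ such that
$$\big(b\bmod2^D,\ \gamma(b)_{H'}+\Gamma_{H'}\big)\in\mathcal E,\qquad\gamma(b)_H=g-\Gamma_H .$$
By Lemma \ref{l:equi}, at a cost $o(1)$ in total variation, we may assume that $\Gamma_H$ is uniform and independent of $(y',\Gamma_{H'})$. Condition on $y'$ and $\Gamma_{H'}$.

Let $I''$ be the union of the integer cells contained in $y'+I'$. Passing to $I''$ discards $O(2^{m-3D})=O(2^{-D}3^K)$ integers. Each of them is counted with probability at most $3^{-K}$, so the count changes with probability $o(1)$. The set
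$$E=\{b\in I'':(b\bmod2^D,\ \gamma(b)_{H'}+\Gamma_{H'})\in\mathcal E\}$$
is simple. By \eqref{e:density},
$$3^{-K}\#E=(1+o(1))\,\theta\,3^{-K}\#I''\longrightarrow|I| .$$
The $q$-th factorial moment of $\#\{b\in E:\gamma(b)_H=g-\Gamma_H\}$ is $M_q(E)$. By Lemma \ref{l:strings}(c), it tends to $|I|^q$, uniformly in the conditioning. By the method of moments, the count converges to the Poisson law with mean $|I|$. This proves \eqref{e:void}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:model} and \ref{l:compl}, Proposition \ref{p:mix} and the theorem of Kalikow and Ryzhikov, it remains to prove that $X_\kappa$ is uniformly Poisson.

Let $u$ be a long word of $X_\kappa$. The occurrences of $111$ locate the beginnings of the codes, and the first $15$ symbols of a code determine its length. So every occurrence of $u$ splits in the same way into a non-empty suffix of a code, complete codes, and a non-empty prefix of a code. Both end pieces reveal $\chi$. Hence $\pi^{-1}[u]$ is a shift of $U\times\{0\}$, where $U$ is an $n$-pattern with $n\ge|u|/33$. In particular $\mu[u]=\nu(U)/32$, and it suffices to study the visits to $U\times\{0\}$ as $|u|\to\infty$.

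Let $\nu_0$ be the law of $(z,0)$, where $z$ has law $\nu$. The orbit of $(z,0)$ reaches $(z+k,0)$ at time
$$r(z+1)+\dots+r(z+k)=32k+o(k),$$
uniformly in $z$. By Proposition \ref{p:poi}, the visiting times, multiplied by $\mu[u]$, converge under $\nu_0$ to the Poisson process. The same holds under $T^i\nu_0$ for each fixed $i$, because $i\mu[u]\to0$. So it holds under $M^{-1}\sum_{i<M}T^i\nu_0$ for each fixed $M$. By the ergodic theorem in $L^1$, these measures converge to $\hat\nu$ in total variation as $M\to\infty$. Therefore the convergence holds under $\hat\nu$.
\end{proof}

\section{Obstructions to the exponential limit distribution}\label{s:obs}

\subsection{Complexity}

\begin{lem}\label{l:short}
If $|u|=n$, then on $[u]$ the function $\tau_{[u]}$ takes at most one value not exceeding $n/2$.
\end{lem}

\begin{proof}
Suppose that $k<k'\le n/2$ are two such values. Both are periods of $u$. By the Fine--Wilf theorem, so is $q=\gcd(k,k')$. Take $x\in[u]$ with $\tau_{[u]}(x)=k'$. The word $x\cut{n+k'}$ has period $k'$, and $x\cut{k'}$ is a power of a word of length $q$. Hence $x\cut{n+k'}$ has period $q$, and $\tau_{[u]}(x)\le q<k'$, a contradiction.
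\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $x$ belong to the given set, whose measure we denote by $c$. The function $F_u$ has a jump of size $\mu[u]$, so $\mu[x\cut n]\to0$. In particular the process is aperiodic, and by \cite{HLV}, $\tilde F_{x\cut n}(t)\to1-e^{-t}$.

If $n\mu[x\cut n]\ge2\eps$, then by Lemma \ref{l:short} the function $\tilde F_{x\cut n}$ takes at most two values on $[0,\eps]$. For fixed $\eps>0$ and large $n$ this is impossible. Hence $n\mu[x\cut n]\to0$. So for each $\eps>0$ and all large $n$, the cylinders of length $n$ and measure at most $\eps/n$ cover measure at least $c/2$. Thus $p(n)\ge cn/(2\eps)$.
\end{proof}

\subsection{Typical automorphisms}

Fix finite partitions $\mathcal Q_N$ of $\Omega$, each refining the previous one, which generate the $\sigma$-field. Suppose we are given pairwise coprime integers $p_1,\dots,p_N>N$ and disjoint sets $E_1,\dots,E_N$ of measure at most $1/N$. Put $n=p_1\cdots p_N$. A point $y\in\Omega$ is \emph{good} for $S\in\mathrm{Aut}$ if, for some $i$,
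\begin{itemize}
\item $S^ly\in E_i$ for all $0\le l\le n^n$, and
\item the $\mathcal Q_N$-name of $y$ of length $n$ has period $p_i$.
\end{itemize}
Let $\mathcal O_N$ be the set of all $S$ such that, for some choice of the data, the good points have measure greater than $1-1/N$.

\begin{lem}\label{l:open}
The set $\mathcal O_N$ is open and dense in $\mathrm{Aut}$.
\end{lem}

\begin{proof}
For fixed data, the measure of the set of good points is continuous in $S$. So $\mathcal O_N$ is open.

Aperiodic automorphisms are dense; let $S_0$ be one of them. The numbers $p_i=1+(M+i)N!$, $1\le i\le N$, are pairwise coprime. Take a Rokhlin tower for $S_0$ of height $p_N$ and measure greater than $1-1/M$. Split its base into $N$ parts of equal measure, and let $E_i$ consist of the lowest $p_i$ levels over the $i$-th part. Let $S$ equal $S_0^{1-p_i}$ on the top level of $E_i$, equal $S_0$ on the other levels of $E_i$, and be the identity outside $\bigcup E_i$. All points of $\bigcup E_i$ are good. As $M\to\infty$, the measure of this union tends to $1$ and $P(S\ne S_0)\to0$.
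\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typical}]
Ergodic automorphisms form a residual set. Let $S\in\bigcap_N\mathcal O_N$ be ergodic. For each $N$ fix data showing that $S\in\mathcal O_N$, and put $k_N=2n$.

Let $(A^\ZZ,\mu,T)$ be ergodic and not disjoint from $S$. By ergodic decomposition, there is an ergodic joining $\lambda\ne\mu\times P$. So there are a real function $\varphi$ of finitely many non-negative coordinates, with $|\varphi|\le1$ and mean zero, and an atom $Q$ of some $\mathcal Q_{N_0}$, such that
$$\int\varphi(x)1_Q(y)\,d\lambda=2c>0 .$$

Let $N$ be large. Equip $\mathbb R^n$ with the inner product $(w,w')=n^{-1}\sum_lw_lw'_l$. Let $\Pi_i$ be the orthogonal projection onto the sequences of period $p_i$ and mean zero. By the Chinese remainder theorem, these subspaces are mutually orthogonal. The vector $w=(\varphi(T^lx))_{l<n}$ depends only on $u=x\cut{2n}$. Let $E(u)$ be the union of those $E_i$ for which $\|\Pi_iw\|\ge c$. By Bessel's inequality,
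$$P(E(u))\le\frac1{c^2N}.$$

If $y\in E_i$ is good, then $w'=(1_Q(S^ly))_{l<n}$ has period $p_i$. Hence $(w,w')\le\|\Pi_iw\|+|\bar w|$, where $\bar w$ is the mean of $w$. By the ergodic theorem, $(w,w')\to2c$ and $\bar w\to0$ in $\lambda$-probability. So $y\in E(x\cut{2n})$ with probability tending to $1$, that is,
$$\eps_N:=\sum_{|u|=2n}\lambda\big([u]\times(\Omega\setminus E(u))\big)\longrightarrow0 .$$

Fix $t$, and let $u$ satisfy $t/\mu[u]\le n^n$. Suppose that $T^kx\in[u]$ for some $1\le k\le t/\mu[u]$. If $y$ is good and $y\notin E(u)$, then $S^ky\notin E(u)$. By invariance of $\lambda$,
$$F_u(t)\le\frac1N+\frac1{c^2N}+\frac t{\mu[u]}\,\lambda\big([u]\times(\Omega\setminus E(u))\big).$$
The remaining words of length $2n$ have total measure at most $t(\#A)^{2n}n^{-n}$. Summing with weights $\mu[u]$, we obtain
$$\int F_{x\cut{2n}}(t)\,d\mu(x)\le\frac1N+\frac1{c^2N}+t\eps_N+t(\#A)^{2n}n^{-n},$$
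which tends to $0$.
\end{proof}

\section*{Appendix. Rank one and mixing}

Let $\kappa=1$. We work in the tower $\hat Z$ and adapt the argument of Ornstein \cite{Or}. The orbit of $(z,0)$ reaches $(z+k,0)$ at time
$$32k+\sum_t\big(\eta_t(z+k)-\eta_t(z)\big).$$
For $t\ge1$ and $y\in Z$ put
$$x_t(y)=(Q_ty+R_tQ_{t-1},\,0),\qquad h_t=32Q_t,\qquad h'_t=32(B_{t-1}-1-2R_t)Q_{t-1}.$$
Then $h'_t<h_t$ and $h'_t/h_t\to1$.

Consider $z=Q_ty+b$ with $R_tQ_{t-1}\le b\le(B_{t-1}-1-R_t)Q_{t-1}$. In this range $\eta_{t-1}(z)=\sigma_t(y\bmod B_t)$, so the values $\eta_{t'}(z)$ with $t'\ge t-1$ do not depend on $b$. Those with $t'<t-1$ depend only on $b$ and vanish at both ends of the range. It follows that
$$T^ax_t(y)=(Q_ty+b(a),\,h(a)),\qquad0\le a<h'_t,$$
where the pairs $(b(a),h(a))$ are distinct, do not depend on $y$, and satisfy $0\le b(a)<Q_t$.

So the sets $T^ax_t(Z)$, $0\le a<h'_t$, form a Rokhlin tower of measure $h'_t/h_t$. Call a function \emph{elementary} if it depends only on $h$ and on $z$ modulo a power of $2$. Elementary functions are dense in $L^2$, and each of them is constant on the levels of the tower for all large $t$. Hence the system has rank one.

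The orbit of $x_t(y)$ reaches $x_t(y+k)$ at time $kh_t+\Delta_{t,k}(y)$, where
$$\Delta_{t,k}(y)=\sigma_t(y+k)-\sigma_t(y)+\sum_{t'\ge t}\big(\eta_{t'}(Q_t(y+k))-\eta_{t'}(Q_ty)\big).$$
The arguments of $\sigma_t$ are taken modulo $B_t$. For $k=1$ the last sum equals $\delta(Q_t(y+1))$. Therefore $|\Delta_{t,k}|\le R_t+|k|$.

\medskip
\noindent\textbf{Lemma A.} \emph{Let $y$ have law $\nu$. The total variation distance between the laws of $\Delta_{t,k}$ and $\Delta_{t,k}+1$ tends to $0$ as $t\to\infty$, uniformly in $1\le k\le B_t+3$.}

\begin{proof}
Let $b=y\bmod B_t$ and $y^+=(y-b)/B_t$. First suppose $k\ne B_t$, and condition on $y^+$. The range of $b$ splits into two intervals, on each of which $\lfloor(b+k)/B_t\rfloor$ is constant. Except for at most $4R_{t+1}$ values of $b$, both $b$ and $(b+k)\bmod B_t$ lie in $[R_{t+1},B_t-1-R_{t+1}]$. Outside the exceptional values, the last sum in $\Delta_{t,k}$ is constant on each of the two intervals.

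By Lemma \ref{l:sigma}, the law of $\Delta_{t,k}$ is therefore within $O(R_t^2B_t^{-1/3})$ of a mixture of translates of the law of $i'-i$, where $i,i'$ are independent and uniform in $[0,R_t]$. Translation by $1$ changes this last law by $O(1/R_t)$.

If $k=B_t$, then $\Delta_{t,k}(y)=\Delta_{t+1,1}(y^+)$ except for at most $2R_{t+1}$ values of $b$. So the first case applies at $t+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
Only mixing remains to be shown. Let $\varphi,\varphi'$ be elementary and bounded by $1$. For large $n$, choose $t$ with $h_t\le n<h_{t+1}=B_th_t$. Let $\alpha(a)$ and $\beta(a)$ be the values of $\varphi$ and $\varphi'$ on the level $T^ax_t(Z)$ for $0\le a<h'_t$, and put $\beta(a)=0$ for other $a$. Restricting both functions to the tower, we get, for $n'\in\{n,n+1\}$,
$$\int\varphi\cdot\varphi'\circ T^{n'}d\hat\nu=\frac1{h_t}\sum_{0\le a<h'_t}\alpha(a)\sum_{k\in\ZZ}\int\beta(a+n'-kh_t-\Delta_{t,k})\,d\nu+o(1).$$
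For $k\le0$ the time $kh_t+\Delta_{t,k}$ is non-positive, and the term vanishes because $n\ge h_t$. A non-zero term with $k\ge1$ requires $|n-kh_t|\le h_t+R_t+k$. Since $h_t\ge16B_t$, this forces $k\le B_t+3$ and $|n-kh_t|\le2h_t$. So at most five values of $k$ contribute, and Lemma A applies to each of them. Subtracting the formulas for $n$ and $n+1$ gives
$$\int\varphi\cdot(\varphi'-\varphi'\circ T)\circ T^n\,d\hat\nu\longrightarrow0 .$$
By ergodicity, the functions $\varphi'-\varphi'\circ T$ span a dense subspace of the mean-zero functions in $L^2$. Hence $T$ is mixing.
\end{proof}

\end{document}
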